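\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sav}{\mathsf{sav}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}~}

\title{Online Submodular Maximization with Free Disposal:\\
The Optimal Ratio for Partition Matroids,\\ and Beating $\frac14$ for All Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
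In online submodular maximization with free disposal, elements arrive one at a time and an algorithm keeps an independent set of a matroid. An element that it declines or drops cannot be recovered, and the objective is monotone submodular. Chan, Huang, Jiang, Kang and Tang (SODA 2017) gave a randomized algorithm for partition matroids with competitive ratio $\frac1{\alpha_\infty}\approx0.3178$, where $\alpha_\infty>1$ solves $\alpha=e^{\alpha-2}$. For general matroids the best known ratio has remained $\frac14$.

We strengthen their theorem in two ways. First, we prove that the optimal ratio for partition matroids is exactly $\frac1{\alpha_\infty}$. No randomized algorithm does better, even with unlimited time and memory, for coverage functions and parts of capacity one.

Second, we show that randomization beats $\frac14$ without any assumption on the matroid, by giving a $0.2503$-competitive algorithm.
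\end{abstract}

\section{Introduction}

This paper concerns the following online problem. A ground set $\Omega$ carries a matroid and a monotone submodular function $f:2^\Omega\to\R_+$. The elements are revealed one per round, and the algorithm holds an independent set $S$ throughout. It may add an element to $S$ only in the round in which that element is revealed, but it may drop elements whenever it likes. This is called \emph{free disposal}, or preemption. The final value $f(S)$ is compared with that of the best independent set.

Offline, the ratio $1-\frac1e$ is achievable in polynomial time~\cite{CCPV}. The online model was put forward by Buchbinder, Feldman and Schwartz~\cite{BFS}. In it, the swapping algorithms of Chakrabarti and Kale~\cite{CK} and Chekuri, Gupta and Quanrud~\cite{CGQ} are $\frac14$-competitive for every matroid.

Chan, Huang, Jiang, Kang and Tang~\cite{CHJKT} proved that $\frac14$ is optimal among deterministic \emph{monotone} algorithms, which accept an element only if the objective strictly increases. Their main theorem is that randomization achieves $\frac1{\alpha_\infty}\approx0.3178$ on partition matroids. This left two questions. Is $\frac1{\alpha_\infty}$ the right constant? And does randomization help for general matroids? The hardness results of~\cite{CHJKT} apply only to deterministic algorithms, and without monotonicity they stop at $0.382$.

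\medskip\noindent\emph{Streaming Model.}
The same constant appears when memory is limited but the stored set need not be independent. Feldman et al.~\cite{FLNSZ} reached $\frac1{\alpha_\infty}$ in one pass for all matroids. Their algorithm rounds a fractional solution after the stream ends, so it is not an online algorithm. Very recently, Hajiaghayi, Mittal and Monemizadeh~\cite{HMM} proved a streaming hardness of $0.31857$ for partition matroids, and conjectured that $\frac1{\alpha_\infty}$ is tight for streaming. Their theorem is the closest earlier work to our hardness result. It concerns bounded memory, and its constant comes from a numerically optimized construction.

\paragraph{Our Contributions.}
We answer both questions. Table~\ref{tab:results} compares our results with the best earlier bounds that we know of in the online model.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
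\hline
 & \multicolumn{2}{c|}{Algorithm} & \multicolumn{2}{c|}{Hardness}\\
\cline{2-5}
Matroid & Before & Here & Before (deterministic) & Here (randomized)\\
\hline
Partition & $\frac1{\alpha_\infty}$~\cite{CHJKT} & -- & $0.382$~\cite{CHJKT} & $\frac1{\alpha_\infty}$ (Thm.~\ref{th:hard})\\
\hline
General & $0.25$~\cite{CK,CGQ} & $0.2503$ (Thm.~\ref{th:alg}) & $0.382$~\cite{CHJKT} & $\frac1{\alpha_\infty}$ (Thm.~\ref{th:hard})\\
\hline
\end{tabular}
\caption{Competitive ratios for monotone objectives.}
\label{tab:results}
\end{table}

\head{The Optimal Ratio for Partition Matroids.}
We show that no randomized algorithm beats $\frac1{\alpha_\infty}$, so the algorithm of~\cite{CHJKT} is optimal. The proof is information-theoretic and uses no numerical optimization.

Several of its ingredients appear in~\cite{HMM}. There too, the parts have prices that follow a martingale, elements arrive at record prices, the covered objects have walks that copy those of the parts, and coverage is bounded by a tangent line. We add three things.
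\begin{itemize}
\item An explicit rule for the adversary: an object is offered at each new minimum of its walk, until the walk rebounds by a fixed factor.
\item An optimal stopping argument. It uses the fact that an online algorithm must drop elements before seeing the rest of the walk, and it yields the exact constant.
\item A way to hide the optimum from an algorithm with unlimited memory.
\end{itemize}

\head{Beating $\frac14$ for General Matroids.}
The algorithm of~\cite{CHJKT} rounds each part independently, and a general matroid has no parts. If the algorithm's decisions depend on its earlier coins, they become correlated with the marginal values, which can destroy the gain from randomization. Our algorithm allows such dependence only on coins that no longer affect whether later elements survive. This restriction still leaves enough room to pass $\frac14$.

\head{What Remains Open.}
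We do not determine the optimal ratio for general matroids. We show only that it lies between $0.2503$ and $\frac1{\alpha_\infty}$. Our algorithm uses exact expected marginal values, and we make no claim about its running time. Our hardness result does not apply to uniform matroids, and it does not settle the streaming conjecture of~\cite{HMM}.

\head{Paper Organization.}
Section~\ref{sec:prelim} fixes notation and states the results that we cite. Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:hard} proves the hardness result. These two sections can be read independently.

\paragraph{Other Related Work.}
Our algorithm takes from~\cite{FLNSZ} the use of geometric levels, with acceptance probabilities inversely proportional to marginal values. Correlation inequalities play a similar role in contention resolution~\cite{CVZ}. Contracting sets that a sample is likely to span resembles the chain construction of~\cite{FSZ}. Letting one random choice suppress a later one is in the spirit of online correlated selection~\cite{FHTZ}.

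On the hardness side, hiding each optimal element among indistinguishable candidates is an idea of Feldman et al.~\cite{FNSZ}. Product constructions with secret coordinates are familiar from lower bounds for matching~\cite{Kap}, a line of work in which Assadi, Jiang and Xiang~\cite{AJX} recently proved that greedy is optimal for online matching with preemption. Prices with tail $1/x$ also drive the lower bound for the buyback problem~\cite{AK}.

\section{Preliminaries}
\label{sec:prelim}

The function $f$ is always non-negative, monotone and submodular. We write $f(u|S):=f(S+u)-f(S)$, which is zero if $u\in S$, and $[n]:=\{1,\dots,n\}$. The matroid has rank function $\rk$, and $\rk(Y|F):=\rk(Y\cup F)-\rk(F)$ is the rank of $Y$ after contracting $F$.

In a \emph{partition matroid with unit capacities}, the ground set is divided into parts, and a set is independent if it has at most one element in each part. In a \emph{weighted coverage function}, the elements are subsets of a finite weighted set, and $f(S)$ is the weight of their union.

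\head{Online Model.}
The matroid, the function and the arrival order are fixed before the algorithm tosses its coins. The algorithm may query the value and the independence of any set of elements that have arrived. It is $r$-competitive if its final set satisfies $\E[f(S)]\ge r\cdot f(\OPT)$ on every input, where $\OPT$ is a best independent set.

\head{Constants.}
Let $\alpha_\infty\approx3.14619$ be the root of $\alpha=e^{\alpha-2}$ that exceeds $1$, and let $c:=\alpha_\infty-2=\ln\alpha_\infty$.

\begin{fact}[{\cite[Theorem 4.1]{CHJKT}}]\label{fact:chjkt}
There is a randomized $\frac1{\alpha_\infty}$-competitive algorithm for partition matroids.
\end{fact}

\begin{fact}[Harris~\cite{Har}]\label{fact:harris}
If $A$ and $B$ are non-increasing functions of finitely many independent bits, then $\E[AB]\ge\E[A]\,\E[B]$.
\end{fact}

\begin{fact}[Edmonds~\cite{Ed1,Ed2}]\label{fact:edmonds}
Consider a matroid on a set $Y$ and an integer $d\ge1$.
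\begin{itemize}
\item[(a)] If $|Y'|\le d\rk(Y')$ for all $Y'\subseteq Y$, then $Y$ can be partitioned into $d$ independent sets, some possibly empty.
\item[(b)] If $|Y\setminus Y'|\ge d(\rk(Y)-\rk(Y'))$ for all $Y'\subseteq Y$, then $Y$ contains $d$ disjoint bases.
\end{itemize}
\end{fact}

\begin{lemma}{\sc(Rank of a Random Subset)}\label{lem:sample}
Let $B_1,\dots,B_d$ be disjoint independent sets, and keep each of their elements independently with probability $p$. The expected rank of the kept elements is at least $\sum_{i=1}^dp(1-p)^{i-1}|B_i|$.
\end{lemma}

\begin{proof}
Let $\rho_i$ be the rank of the kept part of $B_i\cup\dots\cup B_d$, with $\rho_{d+1}=0$. After contracting the kept part of $B_{i+1}\cup\dots\cup B_d$, the set $B_i$ still contains an independent set of size at least $|B_i|-\rho_{i+1}$. Hence $\E[\rho_i]\ge p|B_i|+(1-p)\E[\rho_{i+1}]$, and the claim follows by induction.
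\end{proof}

\section{Randomized Algorithm for General Matroids}
\label{sec:alg}

\begin{theorem}\label{th:alg}
Algorithm~1 below is $\frac1{3.994}$-competitive for every matroid. In particular, its ratio exceeds $0.2503$.
\end{theorem}

\head{Explanation.}
The basic scheme sorts elements into levels by marginal value and prefers higher levels. Its analysis gives $\frac14$. Slightly below each level we add a second threshold, at which an element is taken on trial with a small probability. We then save by declining a later element whose place a trial has already filled.

We decline in only two situations. In the first, the trial is parallel to the new element after contracting a deterministic set. In the second, the trials are so dense in some flat that they are likely to span most of it, and we close that flat for good.

\head{Parameters.}
Set
\[
\alpha:=3.994,\quad\gamma:=2.06,\quad\beta:=0.97,\quad p:=\tfrac1{32},\quad q:=1-p,\quad D:=64,\quad s:=0.0072 .
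\]
For $j\in\Z$ let $t_j:=\gamma^j$. Note that $t_{j-1}<\beta t_j<t_j$.

\head{Tickets.}
The algorithm issues \emph{tickets} to elements. A ticket has a level $j$, and it is either \emph{firm}, with credit $t_j$, or a \emph{trial}, with credit $\beta t_j$. When taking ranks and spans, we identify a ticket with its element.

For each level $j$ the algorithm keeps a set $F_j$ of elements and the set $M_j$ of trials of level $j$. All these sets start empty. A trial in $M_j$ is \emph{pending} as long as $F_j$ does not span it, and \emph{absorbed} afterwards.

Each ticket is \emph{on} or \emph{off}, as specified in Algorithm~1, and separately it may be \emph{active}. The auxiliary set $R$ consists of the elements that have a ticket that is both on and active. It need not be independent.

Let $z$ be a ticket for the element $u$. Write $R(z)$ and $F_j(z)$ for the sets $R$ and $F_j$ just before $z$ is issued, and let $w(z):=f(u|R(z))$. A fresh coin makes $z$ active with probability
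\begin{equation}\label{eq:active}
\frac{\text{credit of }z}{\E[\,w(z)\mid z\text{ is on}\,]} .
\end{equation}

\head{Blocking.}
Let $H_j$ be the union of the current $F_j$ and the trials in $M_j$ that are on. A ticket $z$ of level $j$ is \emph{blocked} if it is spanned by
\[
Z(z):=F_j(z)\ \cup\ \{\text{trials of level $j$ that were issued before $z$ and are on}\}\ \cup\ H_{j+1}.
\]

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textbf{Algorithm 1.} When $u$ arrives, discard it if $\E[f(u|R)]=0$. Otherwise let $j$ satisfy $t_j\le\E[f(u|R)]<t_{j+1}$, and do the following.
\begin{enumerate}
\item If $u\notin\spn(F_j)$:
\begin{enumerate}
\item Let $P$ be the set of pending trials of level $j$ in $\spn(F_j+u)$. Issue a firm ticket of level $j$ to $u$. It is on if and only if no trial in $P$ is on.
\item (\emph{Insertion.}) For every $i\le j$, add $u$ to $F_i$.
\item (\emph{Closing.}) For every $i\le j$, while some set $Y$ of pending trials of level $i$ has $|Y|>D\rk(Y|F_i)$, choose a nonempty such $Y$ that maximizes $|Y|/\rk(Y|F_i)$, and add its elements to $F_i$.
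\end{enumerate}
\item If, with the updated $R$, we have $\E[f(u|R)]\ge\beta t_{j+1}$ and $u\notin\spn(F_{j+1}\cup M_{j+1})$, issue a trial of level $j+1$ to $u$. A fresh coin turns it on with probability $p$.
\item Let $S$ be the set of elements with a ticket that is on, active and not blocked.
\end{enumerate}
\end{minipage}}
\end{center}

Ties are broken by a fixed rule. All expectations are over all the coins of the algorithm. Hence the tickets and the sets $F_j$ and $M_j$ are \emph{deterministic} functions of the input. Only finitely many levels have tickets, so the state has a finite description.

\begin{lemma}{\sc(Feasibility)}\label{lem:feasible}
The quantity~\eqref{eq:active} is at most $1$, the set $S$ is always independent, and an element enters $S$ only in its own round.
\end{lemma}

\begin{proof}
For a trial, being on is independent of $w(z)$, and step~2 ensures $\E[w(z)]\ge\beta t_{j+1}$. For a firm ticket, being on means that all trials in $P$ are off. These trials were pending until now, so no earlier firm ticket depends on their coins. Turning them off can therefore only shrink $R(z)$, which gives $\E[w(z)\mid z\text{ is on}]\ge\E[w(z)]\ge t_j$.

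By induction on the rounds,
\begin{equation}\label{eq:nested}
F_{j+1}\cup M_{j+1}\subseteq\spn(F_j)\qquad\text{for all }j .
\end{equation}
List the tickets that are on and not blocked by decreasing level, and within a level by time of issue. By~\eqref{eq:nested}, all tickets that precede $z$ in this list lie in $\spn(Z(z))$, while $z$ does not. So their elements are distinct and independent. Finally, $Z(z)$ only grows with time, so a blocked ticket stays blocked.
\end{proof}

From now on, ``blocked'' refers to the end of the input.

\begin{lemma}{\sc(Value of a Ticket)}\label{lem:ticket}
A ticket $z$ with credit $t$ satisfies
\begin{itemize}
\item[(a)] $\E[w(z)\cdot\one(z\text{ is on and active})]=t\cdot\Pr[z\text{ is on}]$;
\item[(b)] $\E[w(z)\cdot\one(z\text{ is on, active and not blocked})]\ge t\cdot\Pr[z\text{ is on and not blocked}]$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from~\eqref{eq:active}. For (b), let $j$ be the level of $z$, and condition on $z$ being on. This fixes some coins, and the others remain independent. Call a remaining coin \emph{settled} if it is an activation coin, or if it decides whether a trial absorbed before the issue of $z$ is on.

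Let $U$ be the indicator that $z$ is not blocked. It does not depend on the settled coins. Indeed, $Z(z)$ involves only trials of levels $j$ and $j+1$, and those absorbed before $z$ are spanned by $F_j(z)$ or $F_{j+1}$ anyway. Moreover, $U$ is non-increasing in the unsettled coins, where on counts as $1$.

Now fix the settled coins. This determines which earlier firm tickets are on. So $R(z)$ is non-decreasing in the unsettled coins, and $w(z)$ is non-increasing in them. Apply Fact~\ref{fact:harris} and average over the settled coins, to get
\[
\E[w(z)U\mid z\text{ is on}]\ge\E[w(z)\mid z\text{ is on}]\cdot\E[U\mid z\text{ is on}].
\]
Neither $w(z)$ nor $U$ depends on the activation coin of $z$. Multiplying by $\Pr[z\text{ is on}]$ and by~\eqref{eq:active} gives (b).
\end{proof}

\head{Level Statistics.}
At the end of the input, let $r_j:=\rk(F_j)$, $m_j:=|M_j|$, $\varrho_j:=\rk(M_j|F_j)$ and $h_j:=\E[\rk(H_j)]$. Let $n_j$ be the number of pending trials of level $j$. By step~2 the set $M_j$ is independent, so $m_j\le r_j+\varrho_j$. Define
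\[
\sav_j:=r_j-\sum_{z\text{ firm, of level }j}\Pr[z\text{ is on}],\qquad
\gap_j:=\sum_Y\E\big[\rk(Y|F)-\rk(Y^{\mathrm{on}}|F)\big].
\]
The last sum is over the closing steps of level $j$. In it, $F$ is the set $F_j$ just before the step, and $Y^{\mathrm{on}}$ consists of the trials in $Y$ that are on.

\begin{lemma}{\sc(Surviving Tickets)}\label{lem:count}
The expected number of tickets of level $j$ that are on and not blocked is at least $h_j-h_{j+1}-\gap_j$.
\end{lemma}

\begin{proof}
Start from the final set $H_{j+1}$ and replay the history of level $j$. That is, add in order of time the trials of level $j$ that are on and the elements that enter $F_j$. By~\eqref{eq:nested}, the rank grows by $\rk(H_j)-\rk(H_{j+1})$ in total. Just before a ticket $z$ is issued, the current set is $Z(z)$. We consider each kind of addition.
\begin{itemize}
\item A trial that is on raises the rank exactly when it is not blocked.
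\item So does the element $u$ of a firm ticket of level $j$. If that ticket is off, then it is blocked: some trial $y\in P$ is on, and $y\in\spn(F_j(z)+u)\setminus\spn(F_j(z))$ implies $u\in\spn(F_j(z)+y)$.
\item An element inserted because of a ticket of a higher level lies in $F_{j+1}$, so it does not raise the rank.
\item A closing step raises the rank by at most $\rk(Y|F\cup Y^{\mathrm{on}})=\rk(Y|F)-\rk(Y^{\mathrm{on}}|F)$.
\end{itemize}
Taking expectations proves the lemma.
\end{proof}

The next lemma says that every trial is partly paid for, whether it is absorbed or stays pending. It is proved in Section~\ref{sec:savings}.

\begin{lemma}{\sc(Savings)}\label{lem:savings}
For every level $j$,
\begin{itemize}
\item[(a)] $\sav_j-\alpha\cdot\gap_j\ge s(m_j-n_j)$;
\item[(b)] $h_j\ge r_j+p\varrho_j+pq^{D-1}(n_j-\varrho_j)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
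All sums over $j\in\Z$ below converge, because their coefficients are bounded and vanish for large $j$. By submodularity and monotonicity,
\begin{equation}\label{eq:optR}
f(\OPT)\le\E[f(R)]+\sum_{o\in\OPT}\E[f(o|R)].
\end{equation}
The values $w(z)$ of the tickets that are on and active sum to $f(R)-f(\varnothing)$. So Lemma~\ref{lem:ticket}(a) gives
\begin{equation}\label{eq:R}
\E[f(R)]=f(\varnothing)+\sum_jt_j\,(\beta pm_j+r_j-\sav_j).
\end{equation}

The quantity $\E[f(o|R)]$ never increases with time. If its final value is at least $t_j$, then step~1 ensured $o\in\spn(F_j)$. If its final value is at least $\beta t_j$, then steps 1 and~2 ensured $o\in\spn(F_j\cup M_j)$. Since $\OPT$ is independent, the number of $o\in\OPT$ with $\E[f(o|R)]\ge x$ is at most $r_j$ for $x\in[t_j,\beta t_{j+1})$, and at most $r_j+\varrho_j$ for $x\in[\beta t_j,t_j)$. Integrating over $x$ gives
\begin{equation}\label{eq:O}
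\sum_{o\in\OPT}\E[f(o|R)]\le\sum_jt_j\big((\gamma\beta-1)r_j+(1-\beta)(r_j+\varrho_j)\big).
\end{equation}

By submodularity, $f(S)-f(\varnothing)$ is at least the sum of $w(z)$ over the tickets that are on, active and not blocked. In expectation, at most $pm_j$ trials of level $j$ are on and not blocked. We combine Lemmas~\ref{lem:ticket}(b) and~\ref{lem:count} with the identity $\sum_jt_j(h_j-h_{j+1})=(1-\frac1\gamma)\sum_jt_jh_j$, and obtain
\begin{equation}\label{eq:S}
\E[f(S)]\ge f(\varnothing)+\sum_jt_j\Big(\big(1-\tfrac1\gamma\big)h_j-\gap_j-(1-\beta)pm_j\Big).
\end{equation}

Let $g:=\alpha(1-\frac1\gamma)$, $a:=p(\beta+\alpha(1-\beta))$ and $b:=a+1-\beta$. As $f(\varnothing)\ge0$, the bounds \eqref{eq:optR}--\eqref{eq:S} give $\alpha\E[f(S)]-f(\OPT)\ge\sum_jt_jL_j$, where
\[
L_j:=gh_j-(\gamma\beta+1-\beta)r_j-(1-\beta)\varrho_j-am_j+\sav_j-\alpha\cdot\gap_j .
\]
Using Lemma~\ref{lem:savings}, $a\ge s$ and $m_j\le r_j+\varrho_j$, we get
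\[
L_j\ge(g-\gamma\beta-b+s)\,r_j+(gp-b)\,\varrho_j+(gpq^{D-1}-s)(n_j-\varrho_j).
\]
Here $g>2.05516$, $\gamma\beta=1.9982$, $b<0.06406$ and $q^{63}>0.1353$. So the three coefficients exceed $0.0001$, $0.0001$ and $0.001$, respectively. Since $n_j\ge\varrho_j$, we conclude that $L_j\ge0$.
\end{proof}

\subsection{Savings: Proof of Lemma~\ref{lem:savings}}
\label{sec:savings}

At the end of every round,
\begin{equation}\label{eq:sparse}
|Y|\le D\rk(Y|F_j)\quad\text{for every set $Y$ of pending trials of level $j$.}
\end{equation}
Step 1(c) restores this property. Step~2 preserves it, because a new trial adds $1$ to both the size and the rank of any such set. We use the estimates $q^{64}<0.13109$ and $q^{128}<0.01719$.

\head{Proving Statement (a).}
We split $\sav_j-\alpha\cdot\gap_j$ among the steps that raise the rank of $F_j$. It suffices to show that each step contributes at least $s$ for each trial that it absorbs.

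An insertion absorbs a set of $d$ pending trials of rank at most $1$ over $F_j$, so $d\le D$ by~\eqref{eq:sparse}. It contributes $1-q^d$ if it comes with a firm ticket of level $j$, and $1$ otherwise. By concavity, $1-q^d\ge d(1-q^D)/D\ge sd$.

Now consider a closing step, with $k:=\rk(Y|F)$ and density $\eta:=|Y|/k>D$. It absorbs exactly $Y$, since any other pending trial spanned by $F\cup Y$ could be added to $Y$ to raise the density.

We claim that $\eta\le2D$. The insertion in this round lowered each rank in~\eqref{eq:sparse} by at most $1$. So just after it, every nonempty pending set $Y'$ satisfies $|Y'|\le D(\rk(Y'|F_j)+1)\le2D\rk(Y'|F_j)$. This bounds the density of the first closing step of the round. Each later step has density no larger than the previous one, since otherwise the union of their two sets would have been a better choice.

Let $d:=\lfloor\eta\rfloor$, so that $D\le d\le2D$. Every $Y'\subseteq Y$ has $|Y'|\le\eta\rk(Y'|F)$, and hence $|Y\setminus Y'|\ge d(k-\rk(Y'|F))$. By Fact~\ref{fact:edmonds}(b), after contracting $F$ the set $Y$ contains $d$ disjoint bases of itself. By Lemma~\ref{lem:sample}, $\E[\rk(Y^{\mathrm{on}}|F)]\ge(1-q^d)k$. The step therefore contributes at least $(1-\alpha q^d)k$, and it absorbs fewer than $(d+1)k$ trials.

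It remains to check that $1-\alpha q^d\ge s(d+1)$. The difference of the two sides is concave in $d$, so the endpoints suffice. For $d=64$ the left side exceeds $0.476$ and the right side is $0.468$. For $d=128$ the left side exceeds $0.931$ and the right side is $0.9288$.

\head{Proving Statement (b).}
Contract the final set $F_j$. By~\eqref{eq:sparse} and Fact~\ref{fact:edmonds}(a), the pending trials can be partitioned into independent sets $B_1,\dots,B_D$. By moving trials into $B_1$, we may assume that $|B_1|=\varrho_j$. Lemma~\ref{lem:sample} now gives $h_j-r_j\ge p\varrho_j+pq^{D-1}(n_j-\varrho_j)$. \qed

\section{Hardness for Partition Matroids}
\label{sec:hard}

\begin{theorem}\label{th:hard}
For every $\epsilon>0$, no randomized online algorithm is $(\frac1{\alpha_\infty}+\epsilon)$-competitive. This holds even for weighted coverage functions and partition matroids with unit capacities, and for algorithms with unlimited time and memory.
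\end{theorem}

Together with Fact~\ref{fact:chjkt}, this gives the following.

\begin{corollary}
The optimal competitive ratio for partition matroids is exactly $\frac1{\alpha_\infty}$.
\end{corollary}

\head{Explanation.}
We work with a fractional game in which items are offered to bins. Each bin has a price that follows a random walk, and it receives more valuable offers whenever the price sets a record. Holding on to an old offer uses capacity, which we express as a rent.

Each item has a walk too. It is offered again, more cheaply, at each new minimum, until its walk rebounds by a factor of about $1+\frac1c$. The optimum takes only the last offer of each item, and puts it in a few bins whose price happens to have peaked for good. An online strategy cannot recognize these bins in time. In almost all other bins the price moves with the walk of the item, so the analysis reduces to a stopping problem for a single item.

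\head{Allocation Game.}
There are finitely many \emph{bins} of capacity $1$, finitely many \emph{items} $i$ with values $V_i>0$, and $T$ phases. In each phase finitely many \emph{offers} arrive. An offer $o$ names an item, a set of bins and a size $\mu_o>0$.

A \emph{strategy}, which may be randomized and knows only the offers so far, holds an amount $x_{o,\omega}\ge0$ of each offer $o$ in each of its bins $\omega$. It may raise $x_{o,\omega}$ only in the phase of $o$, and may lower it at any time. At the end of every phase, each bin holds at most $1$ in total. The \emph{payoff} is $\sum_iV_i(1-e^{-z_i})$, where $z_i$ is the final sum of $x_{o,\omega}/\mu_o$ over the offers $o$ of item $i$ and their bins $\omega$.

The \emph{benchmark} knows all offers. It selects at most one offer per item, and places amounts $y_{o,\omega}\ge0$ in the bins of each selected offer, with $\sum_\omega y_{o,\omega}\le\mu_o$ and at most $1$ in each bin. An item $i$ with selected offer $o$ earns $V_i\sum_\omega y_{o,\omega}/\mu_o$. The benchmark is the largest possible total.

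\begin{lemma}{\sc(From Allocation to Coverage)}\label{lem:reduce}
Fix the bins, the items and a finitely supported distribution of offer sequences. Suppose that every strategy has expected payoff at most $\mathcal A$, and that the expected benchmark is at least $\mathcal O>0$. Then no online algorithm for weighted coverage functions and partition matroids with unit capacities has a ratio larger than $\mathcal A/\mathcal O$.
\end{lemma}

\head{Price Walk.}
Fix an integer $h\ge1$, and let $\theta:=1+\frac1h$ and $\kappa:=1-\frac1\theta$. A \emph{price walk} starts at $1$. In each step, independently, it is multiplied by $\theta$ with probability $\frac1{1+\theta}=\frac h{2h+1}$, and by $\frac1\theta$ otherwise. It is a martingale that tends to $0$ almost surely. It ever reaches $\theta^l$ with probability $\theta^{-l}$, for each integer $l\ge0$. In particular, it never rises above its start with probability $\kappa$.

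\head{Life of an Item.}
Let $(N_r)_{r\ge0}$ be a price walk, and put $m_r:=\min_{r'\le r}N_{r'}$ and $H_r:=\sup_{r'\ge r}N_{r'}$. Let $X=\theta^d$ be the least integer power of $\theta$ that is at least $1+\frac1c$.

The item \emph{dies} at the first time $\tau$ with $N_\tau=Xm_\tau$. This time is almost surely finite, since $d$ consecutive up steps force death. A \emph{call} is a time $s<\tau$ such that $N_s<N_r$ for all $r<s$; this includes $s=0$. Let $m:=m_\tau$, which is the value of the walk at the last call. The \emph{records} of a call $s$ are $s$ itself and all times $r>s$ with $N_r>\max_{s\le r'<r}N_{r'}$.

Let $\lambda>0$ be the solution of
\begin{equation}\label{eq:lambda}
\lambda\kappa^2\sum_{l=1}^dl\theta^l=\E[(1-\lambda XH_0)_+].
\end{equation}
It exists and is unique, because the left side increases from $0$ to $\infty$, while the right side is continuous, non-increasing and equal to $1$ at $\lambda=0$. Define
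\[
B:=\max\{m,\lambda H_\tau\},\qquad
\psi(x):=\begin{cases}1-x+x\ln x,&0<x\le1,\\0,&x>1,\end{cases}\qquad
\Gamma:=\E[\psi(B)]+\lambda\E[m].
\]

\begin{lemma}{\sc(Single Item)}\label{lem:item}
There are numbers $\delta_n\to0$, depending only on $h$ and $n$, with the following property. Let $N$ be adapted to a filtration $(\cF_r)$ such that the steps after time $r$ are independent of $\cF_r$. For calls $s$ and times $s\le r\le n$, let $z_{s,r}\ge0$ be bounded, $\cF_r$-measurable and non-increasing in $r$. Then
\[
\E\Big[1-\exp\Big(-\sum_sz_{s,n}\Big)-\lambda\kappa\sum_s\ \sum_{r\le n\text{ record of }s}N_rz_{s,r}\Big]\le\E[\psi(B)]+\delta_n .
\]
\end{lemma}

\begin{lemma}{\sc(The Constant)}\label{lem:limit}
$\Gamma\to\frac1{\alpha_\infty}$ as $h\to\infty$.
\end{lemma}

\head{Positions and Their Walks.}
We now build the instance. Fix integers $T,Q,K\ge2$, and let $M:=2h+1$ and $G:=\Z_M^T$. A \emph{position} $\omega$ consists of a vector $v\in G$ and, for each $(t,k)\in[T]\times[K]$, a \emph{tag} $(a_{t,k},g_{t,k})\in[Q]\times G$. There is one bin for each position, and $\cP$ denotes the set of positions.

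The only randomness in the instance consists of independent uniform \emph{secrets} $\sigma_t\in\Z_M$ and $\zeta_{t,k}\in[Q]$, for $t\in[T]$ and $k\in[K]$. A position is \emph{diverted} at $(t,k)$ if $a_{t,k}=\zeta_{t,k}$. Its \emph{label} $\ell\in G$ has coordinates
\[
\ell(r):=v(r)+\sigma_r+\sum_{t<r}\ \sum_{k:\,a_{t,k}=\zeta_{t,k}}g_{t,k}(r)\pmod M .
\]
The walk $W_t(\omega)$ starts at $W_0(\omega)=1$. Its $r$-th step is up if $\ell(r)\in\{0,\dots,h-1\}$, and down otherwise. Two properties are immediate.
\begin{itemize}
\item[(P1)] For a fixed position, $W(\omega)$ is a price walk, and its steps after phase $t$ are independent of all secrets of phases up to $t$. This is because each step uses a fresh $\sigma_r$.
\item[(P2)] For fixed secrets and tags, the map $v\mapsto\ell$ is a translation of $G$. So a uniformly random position has a uniform label that is independent of its tags.
\end{itemize}

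A phase $t\ge1$ is a \emph{peak} of $\omega$ if $W_t(\omega)>W_r(\omega)$ for all $r<t$. A sequence $e$ of $t$ steps is \emph{rising} if it has a peak at $t$. Write $\Pr[e]$ for its probability and $W(e)$ for its final value, and let
\[
u_t:=\sum_{e\text{ rising, of length }t}\Pr[e]\,W(e).
\]
The product $\Pr[e]W(e)$ is the probability of $e$ for the walk that steps up with probability $\frac\theta{1+\theta}>\frac12$. By reversing the order of the steps, $u_t$ is the probability that this walk stays above its start for $t$ steps. Hence $u_t$ is non-increasing and has a limit $u>0$. Set
\[
\nu:=\frac{\kappa u}{\lambda\E[m]}.
\]

\head{Items and Offers.}
A \emph{plan} specifies, for each $t\in[T]$, a rising sequence $e_t$ of length $t$ and a direction $k_t\in[K]$. Its weight is $\prod_t\frac{\Pr[e_t]W(e_t)}{Ku_t}$, so the weights of all plans sum to $1$.

There is one item for each position $\omega$, each birth phase $t_0\in[T]$ and each plan. Its value $V$ is $\nu$ times the weight of its plan, and its walk is $N_r:=W_{t_0+r}(\omega)/W_{t_0}(\omega)$. For each call $s$ of this walk with $t:=t_0+s\le T$, the item gets an offer in phase $t$ of size
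\[
\mu:=\frac{\lambda VN_s}{W(e_t)} .
\]
The bins of this offer are all positions $\omega'$ such that
\begin{itemize}
\item $\omega'$ agrees with $\omega$ on $v(t+1),\dots,v(T)$, and on all tags except possibly the $(t,k_t)$-tag;
\item the first $t$ steps of $W(\omega')$ form the sequence $e_t$.
\end{itemize}
The offers of phases up to $t$ depend only on $\sigma_1,\dots,\sigma_t$ and the $\zeta_{t',k}$ with $t'<t$. Every offer has $V/\mu\le\Lambda:=\theta^{2T}/\lambda$.

\begin{lemma}{\sc(Online Payoff)}\label{lem:online}
Every strategy has expected payoff at most
\[
|\cP|\cdot\Big(\kappa\sum_{t=1}^Tu_t+\nu\sum_{n=0}^{T-1}\big(\E[\psi(B)]+\delta_n\big)+\frac{2T\Lambda}Q\Big).
\]
\end{lemma}

\begin{lemma}{\sc(Benchmark)}\label{lem:offline}
For every value of the secrets, the benchmark is at least
\[
|\cP|\cdot\Big(\nu\Big(1-\frac1Q\Big)\sum_{n=0}^{T-1}\Pr[\tau\le n]-\frac{\Lambda QT}{\E[m]\sqrt K}\Big).
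\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
By Lemma~\ref{lem:limit}, fix $h$ with $\Gamma<\frac1{\alpha_\infty}+\epsilon$. Divide the bounds of Lemmas~\ref{lem:online} and~\ref{lem:offline} by $|\cP|\nu T$. Let $K\to\infty$, then $Q\to\infty$, and then $T\to\infty$. The first bound tends to $\kappa u/\nu+\E[\psi(B)]=\Gamma$, and the second tends to $1$. So for suitable $T$, $Q$ and $K$, their quotient is less than $\frac1{\alpha_\infty}+\epsilon$. Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\subsection{A Single Item: Proofs of Lemmas~\ref{lem:item} and~\ref{lem:limit}}

Extend the walk to all times, and define
\[
\Phi_r:=\E[B-\lambda H_r\mid\cF_r].
\]
Up to time $\tau$ the walk is at most $X$. So for $r\le\tau$ we have $0\le H_r-H_\tau\le X$, and hence $|B-\lambda H_r|\le1+\lambda X$. For $r\ge\tau$ we have $0\le B-\lambda H_r\le1+\lambda\theta^r$. Thus $\Phi_r$ is well defined, although $B$ and $H_r$ have infinite means.

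\begin{lemma}{\sc(Continuation Value)}\label{lem:phi}
We have $\Phi_r\ge0$ for all $r$, and $\Phi_s=0$ at every call $s$.
\end{lemma}

\begin{proof}
For $r\ge\tau$ we saw that $B-\lambda H_r\ge0$. For $r\le\tau$, write $N_r=\theta^im_r$ with $0\le i\le d$. We show that $\Phi_r$ equals
\[
\widehat\Phi_r:=m_r\,\varphi(i),\qquad\text{where}\quad\varphi(i):=\lambda\kappa^2\sum_{l=1}^il\theta^l .
\]
This suffices, since $\varphi\ge0$, $\varphi(0)=0$, and $i=0$ at every call.

At time $\tau$ we have $B-\lambda H_\tau=m(1-\lambda XY)_+$, where $Y:=H_\tau/N_\tau$ is independent of $\cF_\tau$ and distributed as $H_0$. So $\Phi_\tau=\widehat\Phi_\tau$ by~\eqref{eq:lambda}.

Now let $r<\tau$. The difference $H_r-H_{r+1}$ equals $\kappa N_r$ if the next step is down and the walk never returns to $N_r$. Otherwise it is $0$. This event has conditional probability $\frac{\theta\kappa}{1+\theta}$, so
\[
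\E[\Phi_{r+1}\mid\cF_r]-\Phi_r=\frac{\lambda\kappa^2\theta}{1+\theta}\,N_r .
\]
The process $\widehat\Phi$ has the same drift. For $1\le i<d$, its drift is
\[
m_r\cdot\frac{(\varphi(i+1)-\varphi(i))-\theta(\varphi(i)-\varphi(i-1))}{1+\theta}=m_r\cdot\frac{\lambda\kappa^2\theta^{i+1}}{1+\theta}.
\]
For $i=0$, a down step leaves $\widehat\Phi$ at $0$, so its drift is $m_r\varphi(1)/(1+\theta)$, which is again the required value.

Hence $\Phi-\widehat\Phi$, stopped at $\tau$, is a bounded martingale that vanishes at $\tau$. It is therefore identically zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:item}]
Almost surely there are finitely many calls, each with finitely many records. Let $\delta_n$ be the probability that some call has a record later than $n$. Then $\delta_n\to0$.

Put $z_{s,r}:=0$ for $r>n$, and let $\widehat z_s$ be the value of $z_{s,r}$ at the last record $r$ of $s$. Outside an event of probability $\delta_n$, we have $z_{s,n}\le\widehat z_s$ for all calls $s\le n$. Also, $1-e^{-z}\le\psi(B)+Bz$ for all $z\ge0$. For $B\le1$ this is the tangent line at $z=-\ln B$, and for $B>1$ it follows from $1-e^{-z}\le z$. So it suffices to prove, for each fixed $s\le n$, that
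\begin{equation}\label{eq:percall}
\E[B\widehat z_s]\le\lambda\kappa\,\E\Big[\sum_{r\text{ record of }s}N_rz_{s,r}\Big].
\end{equation}
Here and below, all terms are taken to be zero when $s$ is not a call.

Given $\cF_r$, a record $r$ of $s$ is the last one with probability $\kappa$. In that case $H_s=N_r$ and $\widehat z_s=z_{s,r}$. So the right side of~\eqref{eq:percall}, which is finite, equals $\lambda\E[H_s\widehat z_s]$. We must therefore show that $\E[(B-\lambda H_s)\widehat z_s]\le0$.

Let $s=r_0<r_1<\cdots$ be the records of $s$. Let $D_i:=z_{s,r_{i-1}}-z_{s,r_i}\ge0$ if $r_i$ exists, and $D_i:=0$ otherwise. Then $\widehat z_s=z_{s,s}-\sum_{i\ge1}D_i$. The variable $D_i$ is known at the stopping time $r_i$, and $H_s=H_{r_i}$ whenever $r_i$ exists. Hence
\[
\E[(B-\lambda H_s)\widehat z_s]=\E[\Phi_sz_{s,s}]-\sum_{i\ge1}\E[\Phi_{r_i}D_i],
\]
which is at most $0$ by Lemma~\ref{lem:phi}.
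\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
As $h\to\infty$, we have $X\to X_*:=1+\frac1c$, and $\ln H_0$ converges in distribution to an exponential variable of rate $1$.

We first find the limit of $\lambda$. For fixed $\lambda\in(0,1/X_*)$, the two sides of~\eqref{eq:lambda} tend to
\[
\lambda(X_*\ln X_*-X_*+1)\qquad\text{and}\qquad1-\lambda X_*+\lambda X_*\ln(\lambda X_*).
\]
Their difference is $\lambda-1-\lambda X_*\ln\lambda$, which is strictly increasing on this interval. The point $\lambda_*:=\frac1{\alpha_\infty}=e^{-c}$ lies in the interval, and there the difference is $\lambda_*(c+2)-1=0$. Since the two sides of~\eqref{eq:lambda} are monotone in $\lambda$, its solution tends to $\lambda_*$.

By optional stopping, each call is followed by another call with probability $\frac{X-1}{X-1/\theta}=(1+\frac\kappa{X-1})^{-1}$. So $-\ln m$ converges in distribution to an exponential variable $Z$ of rate $\frac1{X_*-1}=c$. Therefore $\lambda\E[m]\to\lambda_*\frac c{1+c}$.

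Next, $B=m\cdot\max\{1,\lambda XY\}$, where $Y$ is independent of $m$ and distributed as $H_0$. So $-\ln B$ converges in distribution to $Z-Z'$, where $Z'$ is independent of $Z$. Here $Z'$ is exponential of rate $1$ with probability $\lambda_*X_*$, and $0$ otherwise. For $z\ge0$,
\[
\Pr[Z-Z'>z]=e^{-cz}\,\E[e^{-cZ'}]=e^{-cz}\Big(1-\lambda_*X_*\frac c{1+c}\Big)=(1-\lambda_*)e^{-cz}.
\]
The function $\psi$ is bounded and continuous, and $\frac d{dz}\psi(e^{-z})=ze^{-z}$ for $z>0$. Hence
\[
\E[\psi(B)]\to\int_0^\infty ze^{-z}(1-\lambda_*)e^{-cz}\,dz=\frac{1-\lambda_*}{(1+c)^2}=\frac{\lambda_*}{1+c},
\]
where we used $1-\lambda_*=\lambda_*(1+c)$. Adding the two limits gives $\Gamma\to\lambda_*$.
\end{proof}

\subsection{The Instance: Proofs of Lemmas~\ref{lem:online} and~\ref{lem:offline}}

\begin{proof}[Proof of Lemma~\ref{lem:online}]
Consider an offer of phase $t$ for an item at position $\omega$, and one of its bins $\omega'$. Call the pair (offer, bin) \emph{faithful} if neither $\omega$ nor $\omega'$ is diverted at $(t,k_t)$. In that case $\omega$ and $\omega'$ have the same label coordinates after $t$, so their walks take the same steps after phase $t$.

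The amounts held at the end of phase $t$ are independent of the secrets $\zeta_{t,k}$, and they total at most $|\cP|$. Each pair is unfaithful with conditional probability at most $2/Q$, and its amount never grows later. So the expected final amount on unfaithful pairs is at most $2T|\cP|/Q$. Each unit of it adds at most $\Lambda$ to the payoff. This accounts for the last term in the lemma, and from now on we count only faithful pairs.

For every bin $\omega'$ and every peak $t'$ of $\omega'$, multiply the capacity constraint of $\omega'$ at the end of phase $t'$ by $\kappa W_{t'}(\omega')$, and add up these inequalities. By (P2), the right sides sum to $\kappa|\cP|\sum_tu_t$.

To bound the left sides, fix an item with value $V$ and birth phase $t_0$. Let $s$ be a call whose offer has size $\mu$ and arrives in phase $t=t_0+s$. Let $\mu z_{s,r}$ be the total amount on the faithful pairs of this offer at the end of phase $t_0+r$.

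Every bin $\omega'$ of the offer has a peak at $t$. If the pair is faithful, then $W_{t_0+r}(\omega')=W(e_t)N_r/N_s$ for all $r\ge s$. So for each record $r\le T-t_0$ of $s$, the phase $t_0+r$ is a peak of $\omega'$. At this phase the offer contributes
\[
\kappa\cdot\frac{W(e_t)N_r}{N_s}\cdot\mu z_{s,r}=V\lambda\kappa N_rz_{s,r}
\]
to the left sides. Hence the faithful payoff is at most $\kappa|\cP|\sum_tu_t$ plus the sum, over all items, of $V$ times the expression inside the expectation in Lemma~\ref{lem:item}, with $n=T-t_0$.

Let $\cF_r$ be generated by the coins of the strategy and all secrets of phases up to $t_0+r$. Then $z_{s,r}$ is $\cF_r$-measurable, and Lemma~\ref{lem:item} applies by (P1). The items born in any one phase have total value $\nu|\cP|$, which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:offline}]
Fix the secrets. Call an item \emph{served} if it dies by phase $T$ and its position is not diverted at $(t,k_t)$, where $t$ is the phase of its last offer. By (P2), the served items have total value
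\[
|\cP|\,\nu\Big(1-\frac1Q\Big)\sum_{n=0}^{T-1}\Pr[\tau\le n].
\]
For each served item we select its last offer. We spread the full size of this offer evenly over those of its bins that are diverted at $(t,k_t)$ and have their last peak at $t$. We will show that the bins are hardly overloaded.

Let $q_t\ge\kappa$ be the probability that a price walk does not rise above its start within $T-t$ steps. Among the bins of the offer, $v(1),\dots,v(t)$ can be chosen in $M^t\Pr[e_t]$ ways, and a diverted $(t,k_t)$-tag in $|G|$ ways. As $g_{t,k_t}$ ranges over $G$, the label coordinates after $t$ are equidistributed. So the offer is shared by exactly
\begin{equation}\label{eq:share}
M^t\Pr[e_t]\cdot|G|\cdot q_t
\end{equation}
bins.

For $\ell\in G$, let $\Delta_t(\ell)$ be the average of
\[
\sum_{t_0=1}^tm\cdot\one(\text{an item born at $t_0$ dies by phase $T$ and has its last offer in phase $t$})
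\]
over all labels that agree with $\ell$ after coordinate $t$. In each term, $m$ refers to the item born at $t_0$. We have $0\le\Delta_t\le T$. Different birth phases correspond to different times $t-t_0$ of the last call, so the mean of $\Delta_t$ over $G$ is at most $\E[m]$.

Now fix a bin $\omega'$ whose last peak is at $t$, whose first $t$ steps form $e$, and whose label is $\ell$. Let $(a_{t,k},g_{t,k})$ denote its tags. It receives load only from offers of phase $t$ with $e_t=e$ and $k_t=k$, where $\omega'$ is diverted at $(t,k)$.

For one such $k$, the items concerned lie at $M^t(Q-1)|G|$ positions. These are the positions that are not diverted at $(t,k)$, and that agree with $\omega'$ on $v(t+1),\dots,v(T)$ and on all other tags. Their label coordinates up to $t$ are equidistributed, and those after $t$ agree with $\ell-g_{t,k}$.

At each position and birth phase, the items with $(e_t,k_t)=(e,k)$ have total value $\nu\Pr[e]W(e)/(Ku_t)$. The last offer of an item of value $V$ has size $\lambda Vm/W(e)$. So the offers concerned have total size
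\[
M^t(Q-1)|G|\cdot\frac{\lambda\nu\Pr[e]}{Ku_t}\cdot\Delta_t(\ell-g_{t,k}).
\]
Dividing by~\eqref{eq:share} and summing over $k$, the load of $\omega'$ is
\[
\frac1K\sum_{k=1}^K\frac{\lambda\nu(Q-1)}{u_tq_t}\cdot\one(a_{t,k}=\zeta_{t,k})\cdot\Delta_t(\ell-g_{t,k}).
\]

Take a uniformly random bin with label $\ell$. By (P2) its tags are uniform, so the $K$ terms are independent and identically distributed. We have $\frac{\lambda\nu}{u_tq_t}\le\frac{\lambda\nu}{u\kappa}=\frac1{\E[m]}$. So each term has mean at most $1$ and lies in $[0,QT/\E[m]]$. Hence the expected excess of the load over $1$ is at most the standard deviation of the load, which is at most $\frac{QT}{\E[m]\sqrt K}$.

Finally, we remove the excess from every overloaded bin. Each unit removed loses value at most $\Lambda$, and the lemma follows.
\end{proof}

\subsection{Coverage Functions: Proof of Lemma~\ref{lem:reduce}}

Let $C$ and $L$ be large integers. We replace each bin by $C$ parts of capacity one, and each offer by a sequence of elements.

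\head{Elements of an Offer.}
For an offer $o$, let $n:=\lceil C\mu_o\rceil$ and $n':=n+\lceil\sqrt n\,\rceil$. The offer has $n$ \emph{stages}, each with $L$ \emph{candidates}. For each stage $j\in[n]$, an index $l^*_j\in[L]$ is chosen uniformly and independently, and the candidate $(j,l^*_j)$ is called \emph{special}.

Each item has its own finite probability space. For each of its offers, and each candidate $(j,l)$ of that offer, this space carries an independent bit $\xi_{j,l}$ that equals $1$ with probability $\frac1{n'-j+1}$. Let $A_j$ be the event that $\xi_{j',l^*_{j'}}=0$ for all $j'<j$, so that $\Pr[A_j]=\frac{n'-j+1}{n'}$. The candidate $(j,l)$ covers the event $A_j\cap\{\xi_{j,l}=1\}$, which has probability $\frac1{n'}$.

The offers of a phase are presented one after another, stage by stage. In each stage, a copy of every candidate arrives in every part of every bin of the offer. The objective is
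\[
f(S):=\sum_iV_i\cdot\Pr[\text{the union of the events that $S$ covers in the space of item $i$}].
\]
This is a weighted coverage function.

\head{The Optimum.}
The special candidates of an offer cover disjoint events. Given amounts $y_{o,\omega}$ for the benchmark, take $\lfloor Cy_{o,\omega}\rfloor$ special elements of $o$ in bin $\omega$, using distinct parts and distinct stages. This is possible because $\sum_oy_{o,\omega}\le1$ and $\sum_\omega Cy_{o,\omega}\le n$. Since $n'/C\to\mu_o$, the value of this independent set tends to the benchmark as $C\to\infty$. The distribution has finite support, so $\E[f(\OPT)]\ge\mathcal O-\epsilon_C$ with $\epsilon_C\to0$, for every $L$.

\head{Special Elements Are Missed.}
Until the end of stage $j$ of an offer, the values of $f$ on the elements that have arrived do not depend on $l^*_j$. So the set held at that moment is independent of $l^*_j$. It has at most $C$ elements per bin, so it contains a copy of $(j,l^*_j)$ with probability at most $C\cdot(\text{number of bins})/L$. No copy can be obtained later. The number of stages does not depend on $L$. Hence, for fixed $C$, the probability that the final set contains a special element tends to $0$ as $L\to\infty$.

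\head{The Value of Other Elements.}
Suppose that $S$ has no special element, and contains $k_o$ elements of each offer $o$. Fix an item, and condition on the bits of its special candidates. The distinct candidates in $S$ then cover independent events. A candidate of stage $j$ fails to cover with conditional probability
\[
1-\frac{\one(A_j)}{n'-j+1}\ge\exp\Big(-\frac{\one(A_j)}{n'-j}\Big).
\]
Moreover, since $n'-j\ge n'-n\ge\sqrt n$,
\[
\frac{\Pr[A_j]}{n'-j}=\frac1{n'}\Big(1+\frac1{n'-j}\Big)\le\frac{1+1/\sqrt n}{n+\sqrt n}=\frac1n\le\frac1{C\mu_o}.
\]
By Jensen's inequality, $S$ leaves uncovered a probability of at least $\exp(-\sum_o\frac{k_o}{C\mu_o})$, where the sum is over the offers of the item.

\head{Completing the Proof.}
Given an online algorithm, let $x_{o,\omega}$ be $\frac1C$ times the number of elements of $o$ that it holds in the parts of $\omega$ at the end of each phase. This is a strategy for the allocation game, whose coins are those of the algorithm together with the special indices.

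By the previous paragraph, $f(S)$ is at most the payoff of this strategy whenever $S$ has no special element. In any case $f(S)\le\sum_iV_i$. Hence $\E[f(S)]\le\mathcal A+\epsilon_{C,L}$, where $\epsilon_{C,L}\to0$ as $L\to\infty$.

The random input does not depend on the coins of the algorithm. So an $r$-competitive algorithm satisfies $\mathcal A+\epsilon_{C,L}\ge r(\mathcal O-\epsilon_C)$. Letting $L\to\infty$ and then $C\to\infty$ gives $r\le\mathcal A/\mathcal O$. \qed

\end{document}
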